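# FINITE TYPE INVARIANTS THAT VANISH ON ALGEBRAICALLY SPLIT LINKS

Claude

*Autonomous unpublished manuscript*

## Introduction

The rational finite type invariants of ordered, oriented $m$-component links in $S^3$ form a commutative algebra $\mathcal V(m)$. Its elements behave in many ways like polynomial functions on the set of links. The simplest non-constant ones are the linking numbers $l_{ij}$, whose common zeros are the *algebraically split* links.

In [O1, §2.11] Bar-Natan asks whether $\mathcal V(m)$ obeys a Nullstellensatz, and he singles out the following case. Let $I(m)$ be the ideal generated by the linking numbers, and let $J(m)\supset I(m)$ be the ideal of invariants that vanish on all algebraically split links. Is $J(m)=I(m)$? He expected a positive answer, and pointed to Appleboim's work [A] on links with a fixed linking matrix.

For string links the answer is positive, since their invariants form a polynomial algebra with the linking numbers among its generators. The difficulty is that most string link invariants, such as Milnor's invariants, are not invariants of the closure. Mellor and D. Thurston [M-T] showed that finite type link homotopy invariants of closed links can nevertheless go beyond the linking numbers, though not for $m\le5$. Lin [Li] constructed such invariants for $m\geq 6$, as polynomials in linking numbers and triple linking numbers.

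In this paper we answer Bar-Natan's question for every $m$.

**Theorem 1.** *If $m\le 2$ then $J(m)=I(m)$. If $m\geq 3$ then the ideal $J(m)$ is not finitely generated. In particular it is not generated by the linking numbers.*

For four components there is a classical witness: the coefficient of $z^5$ in the Conway polynomial lies in $J(4)$ but not in $I(4)$. For $m\geq 6$ the inequality $J(m)\neq I(m)$ could also be deduced from Lin's invariants by means of Lemma 1.3 below. The case of three components, and the failure of finite generation, need a different construction. Theorem 1 does not decide whether $J(m)$ is the radical of $I(m)$. We return to radicals in Remark 3.3.

Here is the idea of the proof. In the space of diagrams dual to $\mathcal V(m)$, multiplication by $l_{ij}$ becomes the operation of erasing a strut, that is, an edge joining the colors $i$ and $j$. A diagram that is zero in this space may become non-zero when struts are added to it. The first non-zero element obtained in this way is annihilated by $I(m)$. If at least two of the added struts meet the first color, we will be able to detect it by $J(m)$. We study a space of products of three trees, whose dimension is of order $w^3$ in weight $w$. Invariants built from the tree part of the Kontsevich integral show that a positive proportion of this space becomes non-zero after enough struts are added. A parity argument shows that only $O(w^2)$ dimensions do so too early.

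The paper is organized as follows. In §1 we recall the diagrammatic description of $\mathcal V(m)$. In §2 we prove the two estimates and work out the example of the Conway polynomial. In §3 we deduce Theorem 1 and a corollary.

## 1. Finite type invariants and Jacobi diagrams

All vector spaces are over $\mathbb Q$. We refer to [BN] for the AS, IHX and STU relations and for weight systems.

A *diagram* is a finite uni-trivalent graph with a cyclic order at each trivalent vertex. Its univalent vertices, called *legs*, are colored by $x_1,\dots,x_m$, and each component has at least one leg. From now on *vertex* means trivalent vertex. A component without vertices is a *strut*, and $s_{ij}$ denotes the strut with colors $x_i$ and $x_j$.

Let $\mathcal B$ be the span of the diagrams with no component of the form $s_{ii}$, modulo AS and IHX. It is graded by the number $v$ of vertices and by the numbers $k_i$ of legs of each color. The *degree* is $\frac12(v+\sum k_i)$. Under disjoint union $\mathcal B$ is the symmetric algebra on the connected diagrams, and it has a coproduct $\Delta$ for which these are primitive.

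A *marked diagram* $U$ has one additional leg, labelled $*$. Let $R_i(U)$ be the sum, over the legs of color $x_i$, of the diagrams obtained by gluing $*$ to the edge of that leg. In Lie notation, $x_i$ is replaced by $[*,x_i]$. The AS and IHX relations give

$$R_1(U)+\cdots+R_m(U)=0\quad\text{in }\mathcal B. \tag{1}$$

Let $\mathcal A$ be the quotient of $\mathcal B$ by the *link relations* $R_i(U)=0$. It inherits the gradings and the coproduct.

**Theorem 1.1.** ([BN], [L-M], [B-G-R-T]) *The Kontsevich integral of a link $L$ with the zero framing is an element of the completion of $\mathcal A$ of the form*

$$Z(L)=\exp\Big(\sum_{i<j} l_{ij}(L)\,s_{ij}+\text{connected diagrams with }v\geq1\Big).$$

*The map $W\mapsto W\circ Z$ is an isomorphism of algebras from the graded dual of $\mathcal A$ onto $\mathcal V(m)$. If $V$ has order $\le n$, then its value on a diagram of degree $n$ is found by attaching the legs of color $x_i$ to the $i$-th of $m$ circles, averaging over all orders, and applying the weight system of $V$.*

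The references treat framed links, and allow the struts $s_{ii}$. The link relations do not change the number of these struts, so the framed space is $\mathcal A\otimes\mathbb Q[s_{11},\dots,s_{mm}]$, and restriction to the zero framing shows that the map above is onto. It is injective by a count of dimensions, since the space of framed chord diagrams is likewise the unframed one tensored with a polynomial algebra on $m$ isolated chords.

We will identify $\mathcal V(m)$ with the graded dual of $\mathcal A$. Let $\partial_{ij}$ be the derivative with respect to $s_{ij}$. Directly from the definitions,

$$\partial_{ij}R_k(U)=R_k(\partial_{ij}U)\qquad\text{and}\qquad (l_{ij}V)(e)=V(\partial_{ij}e). \tag{2}$$

**Lemma 1.2.** *An invariant lies in $J(m)$ if and only if it vanishes on all diagrams without struts. In particular $J(m)$ is homogeneous with respect to $v,k_1,\dots,k_m$.*

*Proof.* The "if" part follows from the form of $Z(L)$. For the converse, let $C$ be a connected diagram other than a strut, with its legs placed on $m$ strands. Surgery on a clasper of shape $C$ gives a string link $\sigma_C$ with zero linking numbers, whose Kontsevich integral is $1\pm C$ plus terms of higher degree ([H], [O2, Appendix E]). So the closure of $(\sigma_{C_1}-1)\cdots(\sigma_{C_r}-1)$ is a linear combination of algebraically split links. By STU, the lowest degree part of its integral is $\pm C_1\cdots C_r$ plus diagrams without struts that have fewer legs.

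Suppose that $V\in J(m)$ has top degree $n$. By induction on the number of legs, $V$ vanishes on all diagrams of degree $n$ without struts. Hence the degree $n$ part of $V$ lies in $J(m)$. We subtract it and repeat. ∎

**Lemma 1.3.** *Let $e\in\mathcal A$ be non-zero and homogeneous.*

*(i) If $\partial_{ij}e=0$ for all $i<j$, then every element of $I(m)$ vanishes on $e$.*

*(ii) If $k_1>v$ for $e$, then some element of $J(m)$ does not vanish on $e$.*

*Proof.* Part (i) follows from (2). In a non-zero diagram without struts every leg of color $x_1$ meets a vertex, and by AS no two of them meet the same vertex. Thus $k_1\le v$ for such a diagram. Any functional supported in the multidegree of $e$ therefore lies in $J(m)$, and (ii) follows. ∎

## 2. Multiplying diagrams by struts

In this section $m=3$, except in 2e.

### 2a. Preliminaries

We write trees in the form $\langle p,q\rangle$, where $p$ and $q$ are Lie monomials in the colors and $\langle\ ,\ \rangle$ is symmetric and invariant. Let $h,y$ be two colors and put $H=\operatorname{ad}h$. For an even polynomial $\varphi(t)$ set

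$$T_\varphi(h,y)=\langle y,\varphi(H)y\rangle .$$

For $P\in\mathbb Q[t_1,t_2,t_3]/(t_1+t_2+t_3)$ define $T_P(h,y)$ by linearity from

$$t_1^it_2^jt_3^k\longmapsto\langle H^iy,[H^jy,H^ky]\rangle .$$

Then $T_P=T_{\operatorname{Alt}P}$, where $\operatorname{Alt}$ is the projection onto alternating polynomials.

The map $\varphi\mapsto T_\varphi$ is an isomorphism from the even polynomials onto the span of the trees in $h,y$ with two legs $y$. The map $P\mapsto T_P$ is an isomorphism from the alternating polynomials onto the span of those with three legs $y$. Indeed, in a non-zero tree the legs $h$ are attached directly to the arc or tripod spanned by the legs $y$. The relations then amount to $t_1+t_2+t_3=0$ and to the symmetries of the arc or tripod.

Let $E$ be the span of $t^2,t^4,t^6,\dots$, and let $Y$ be the space of alternating polynomials of even degree. Set

$$M=Y\otimes S^2E,$$

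and let $M_w$ be the part of total degree $w$. We call $w$ the *weight*; it is always even. Define $D:M\to\mathcal B$ by

$$D(P\otimes\varphi\psi)=T_P(x_1,x_2)\;T_\varphi(x_1,x_2)\;T_\psi(x_1,x_2).$$

For $\mu\in M_w$ the element $D(\mu)$ has $k_1=w$, $k_2=7$, $k_3=0$ and $v=w+1$. We will study the elements

$$D_{\alpha\beta\gamma}(\mu)=D(\mu)\,s_{12}^\alpha s_{13}^\beta s_{23}^\gamma\in\mathcal A,\qquad\text{for which}\quad k_1-v=\alpha+\beta-1. \tag{3}$$

### 2b. Diagrams with commuting legs

A *fork* is a vertex that meets two legs. For $g\ge1$, let $\mathcal P_g(k,r)$ be the span of the connected diagrams with first Betti number $g$, with $k$ legs of color $x_1$, and with $r$ further labelled legs, modulo AS, IHX and all diagrams with a fork.

We use the description of legs by cohomology classes from [M-O] and [K, §3]. A diagram without forks is a trivalent graph $\Gamma$ (a circle if $g=1$) with legs attached to its edges. Adjacent legs commute, since their commutator has a fork. A leg on an edge defines a 1-cochain on $\Gamma$, and IHX says that coboundaries give zero. So there is a linear map

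$$S(\Gamma):=S^k\big(H^1(\Gamma)\big)\otimes H^1(\Gamma)^{\otimes r}\longrightarrow\mathcal P_g(k,r),\qquad p\mapsto(\Gamma,p),$$

and the images for the finitely many graphs $\Gamma$ span. The IHX relation at a non-loop edge of $\Gamma$ holds for these pairs, with the cohomology groups of the three graphs identified by collapsing that edge.

Below, $O(k^j)$ means at most a constant times $(k+1)^j$.

**Lemma 2.1.** *Fix $g$ and $r$. Then $\dim\mathcal P_g(k,r)=O(k^{g-1})$. If $k+r$ is odd, then the dimension is $0$ for $g=1$ and $O(k^{g-2})$ for $g\geq2$.*

*Proof.* The first claim follows from the size of $S(\Gamma)$. Assume that $k+r$ is odd. If $g=1$, a reflection of the circle acts on $S(\Gamma)$ by $-1$, so the space is zero.

Let $g\geq 2$, and assume the lemma for smaller $g$ and all $r$. Call $\Gamma$ *negligible* if the image of $S(\Gamma)$ has dimension $O(k^{g-2})$.

First suppose that $\Gamma$ has a bridge. Here we argue as in [K]. Cutting the bridge gives two diagrams, each with one new labelled leg, with Betti numbers $g_1,g_2\geq1$ and $g_1+g_2=g$. Gluing them back is well defined modulo forks, because a leg attached to the bridge is a sum of forks by IHX. One of the two diagrams has an odd number of legs. We apply the induction hypothesis to it and the first claim to the other, and sum over the $O(k)$ ways of distributing the legs. This shows that $\Gamma$ is negligible.

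We now show, by induction on $n$, that a graph containing an embedded cycle $\omega$ with $n$ vertices is negligible. If $n=1$ the graph has a bridge. So let $n\geq2$, and assume that $\Gamma$ has no bridge. Choose an edge $d$ that is not in $\omega$ and has an end on $\omega$. Carry this end once around $\omega$. Each time it passes another vertex we use an IHX relation, and in the third graph of that relation $\omega$ has $n-1$ vertices. All these third graphs are negligible.

At the end we have returned to $\Gamma$. The induced automorphism of $H_1(\Gamma)$ is

$$z\longmapsto z\pm d(z)\,\omega,$$

where $d(z)$ is the coefficient of $d$ in $z$. It is a non-trivial transvection, since $d$ is not a bridge. Let $\tau$ be the corresponding automorphism of $S(\Gamma)$. We have shown that $(\Gamma,\tau p)=(\Gamma,p)$ modulo a fixed subspace of dimension $O(k^{g-2})$.

It remains to bound the cokernel of $\tau-1$. The logarithm of a transvection is a root vector of a subalgebra $\mathfrak{sl}_2\subset\mathfrak{gl}_g$. So the dimension of the cokernel is the number of irreducible $\mathfrak{sl}_2$-summands of $S(\Gamma)$, which is the total dimension of the weight spaces $0$ and $1$. In a monomial of such a weight, the exponents in $S^k$ of two particular variables differ by at most $r+1$. There are $O(k^{g-2})$ such monomials. ∎

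### 2c. Few struts

**Proposition 2.2.** *There is a subspace $M^0_w\subset M_w$ of codimension $O(w^2)$ such that $D_{\alpha\beta\gamma}(\mu)=0$ whenever $\mu\in M_w^0$ and $\alpha+\beta\le1$.*

*Proof.* Let $\overline{\mathcal B}$ be the quotient of $\mathcal B$ by the relations $R_1(U)=0$ alone. Let $M_w^0$ be the set of $\mu\in M_w$ such that $D(\mu)s_{13}=0$ in $\overline{\mathcal B}$.

The operation $R_1$ does not change the number of struts $s_{23}$. So for $\mu\in M_w^0$ we can write $D(\mu)s_{13}$ as a combination of elements $R_1(U)$ that have no such strut. Applying $\partial_{13}$ gives $D(\mu)=0$ in $\overline{\mathcal B}$, and recoloring $x_3$ as $x_2$ gives $D(\mu)s_{12}=0$. These relations may be multiplied by $s_{23}^\gamma$. Thus $M_w^0$ has the required vanishing property. We must show that the elements $D(\mu)s_{13}$ span a subspace of $\overline{\mathcal B}$ of dimension $O(w^2)$.

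Call a leg *special* if its color is $x_2$ or $x_3$. Let $C$ be a diagram without struts, whose components have Betti numbers $g_i$ and have $n_i$ special legs, and put $n=\sum n_i$. Call the product $C\,s_{12}^\alpha s_{13}^\beta$ *admissible* if

(i) every $n_i\geq1$, and $\sum(n_i-1+g_i)=4$;

(ii) $n\le7$, $\ \alpha+\beta=8-n$, and $C$ has $w+n-7$ legs of color $x_1$;

(iii) the product has exactly one leg of color $x_3$.

The diagrams in $D(\mu)s_{13}$ are admissible. By (ii) the number of legs of $C$ is always odd, and by (iii) we have $\beta\le1$. We order the finitely many pairs $(n,\beta)$ lexicographically.

Suppose that $C$ has a fork with colors $x_1,x_2$. Replace this fork by a leg $*$ to obtain $U_0$, and put $U=U_0\,s_{12}^{\alpha+1}s_{13}^\beta$. By (1) we have $R_2(U)+R_3(U)=0$ in $\overline{\mathcal B}$. This relation reads

$$\pm(\alpha+1)\,C\,s_{12}^\alpha s_{13}^\beta\ \pm\ \beta\,C'\,s_{12}^{\alpha+1}s_{13}^{\beta-1}\ +\ \sum_j C_j\,s_{12}^{\alpha+1}s_{13}^\beta=0 .$$

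Here $C'$ is $C$ with the leg $x_2$ of the fork recolored $x_3$, and $C_j$ is obtained by gluing $*$ to the $j$-th special leg of $U_0$. Each $C_j$ has one special leg and one leg $x_1$ fewer than $C$. It has either one component fewer, or total Betti number larger by one. So all terms are admissible, and all but the first have a smaller pair $(n,\beta)$.

It therefore suffices to show that, for each $(n,\beta)$, the diagrams $C$ span a space of dimension $O(w^2)$ modulo forks with colors $x_1,x_2$.

In this quotient all forks vanish. A fork with equal colors vanishes by AS. Given a fork with colors $x_i,x_3$, remove its leg $x_i$ and reattach it next to each leg of that component in turn. The sum is zero by IHX. Since there is only one leg $x_3$, every other term has a fork of a kind already treated.

A tree with a vertex has a fork, so we may assume that all $g_i\geq1$. The span of the diagrams $C$ is then a quotient of a sum of tensor products of spaces $\mathcal P_{g_i}(j_i,n_i)$, where $\sum j_i=w+n-7$ and the remaining data range over a finite set independent of $w$. The first bound of Lemma 2.1, summed over the $j_i$, gives $O(w^{G-1})$ with $G=\sum g_i$. Some component has an odd number of legs, so the second bound saves a factor of $w$. Finally $G\le4$ by (i), and we obtain $O(w^2)$. ∎

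### 2d. Many struts

For $f,\theta\in E$ put $f\wedge\theta=\operatorname{Alt}\big(f(t_1)\theta(t_2)\big)\in Y$. Define a linear map

$$\rho:E\otimes S^3E\longrightarrow M,\qquad\rho(\theta\otimes f^3)=(f\wedge\theta)\otimes f^2 .$$

**Proposition 2.3.** *Let $\mu\in M_w$. If $D_{\alpha\beta\gamma}(\mu)=0$ for all $\alpha,\beta,\gamma$, then $\mu$ lies in the image of $\rho$.*

*Proof.* We construct link invariants from the tree part of the Kontsevich integral, which for string links is equivalent to Milnor's invariants [H-M]. As in [Li], we look for expressions that are insensitive to the indeterminacy of these invariants, treating the linking numbers as generic.

*Step 1.* Let $\Phi$ be a formal series of trees whose strut part is

$$\ell=a\,s_{23}+b\,s_{13}+c\,s_{12}.$$

An element $W$ of the graded dual of $\mathcal B$ that vanishes on diagrams containing a cycle is the same thing as a polynomial function $W(\exp\Phi)$ of the coefficients of $\Phi$.

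For a Lie polynomial $u$, let $\delta_i$ be the derivation that sends $x_i$ to $[u,x_i]$ and the other colors to $0$. If $U$ is the union of a rooted tree $u$ and a forest $G$, then $R_i(U)=\delta_iG$ modulo diagrams with a cycle. If $U$ has a cycle, so does every term of $R_i(U)$. Hence $W$ descends to $\mathcal A$ as soon as $W(\exp\Phi)$ is unchanged by

$$\Phi\longmapsto\Phi+\varepsilon\,\delta_i\Phi,\qquad\varepsilon^2=0,$$

for all $u$ and $i$. By (1) it is enough to check $i=1,2$. These variations fix $a,b,c$. So we may allow negative powers of $a,b,c$ and clear denominators at the end.

*Step 2.* In the series $\Phi+\frac{bc}{2a}\langle x_1,x_1\rangle$ substitute

$$x_1=ah+\xi,\qquad x_2=y,\qquad x_3=-ch .$$

Call the result $\Psi(\xi,y)$. Let $\Psi_j$ be its part of *order* $j$, that is, the part with $j$ legs colored $\xi$ or $y$. The struts $\langle h,\xi\rangle$ and $\langle h,y\rangle$ cancel. A tree of order $\le1$ with a vertex has a fork with both legs $h$, and is zero. Thus $\Psi_0$ is a multiple of $\langle h,h\rangle$, $\Psi_1=0$, and

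$$\Psi_2=\langle\xi,A_2(H)\xi\rangle+2\langle\xi,A_1(H)y\rangle+\langle y,A_0(H)y\rangle .$$

Here the $A_j$ are power series, $A_0$ and $A_2$ are even, and $A_2(0)=bc/2a$ is invertible.

Put $K=-A_1/A_2$. This is the only series for which $\Psi_2(K(H)y+\eta,\,y)$ has no terms containing both $\eta$ and $y$. Define an even series $f$ and an alternating series $F$ by

$$T_f(h,y)=\Psi_2(K(H)y,y),\qquad T_F(h,y)=\Psi_3(K(H)y,y).$$

Suppose that $y'$ and $\xi'$ are Lie series in $h,y$, that $y'$ has order $\geq1$, and that $\eta=\xi'-K(H)y'$ has order $\geq2$. Then $\eta$ enters $\Psi_2$ only through $\langle\eta,A_2(H)\eta\rangle$, so

$$\Psi(\xi',y')\equiv\Psi_0+T_f(h,y')+T_F(h,y')\quad\text{modulo order}\geq4. \tag{4}$$

*Step 3.* We compute the variation of $f$ and $F$. After the substitution of Step 2 we have $u=\nu h+u_1+\cdots$, where $\nu$ is a scalar and $u_j$ has order $j$. Note that $\delta_i\langle x_1,x_1\rangle=0$. We denote the varied objects by $\Psi^\varepsilon$ and $K^\varepsilon$.

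For $i=1$ we have $\Psi^\varepsilon(\xi,y)=\Psi(\xi+\varepsilon[u,ah+\xi],\,y)$. The new first argument has no term of order $0$. Its part of order $1$ is $G_1(H)\xi+G_2(H)y$, with $G_1$ invertible. The characterization of $K$ gives $G_1K^\varepsilon+G_2=K$. By (4) with $y'=y$, both $f$ and $F$ are unchanged.

For $i=2$ we have $\Psi^\varepsilon(\xi,y)=\Psi(\xi,\,y+\varepsilon[u,y])$, and so $K^\varepsilon(t)=(1+\varepsilon\nu t)K(t)$. At $\xi=K^\varepsilon(H)y$ the second argument becomes

$$y'=y+\varepsilon\nu Hy+\varepsilon[\theta(H)y,y]+(\text{order}\geq3),$$

where $\theta(H)y$ is the value of $u_1$ at $\xi=K(H)y$. Thus (4) applies again. By invariance of $\langle\ ,\ \rangle$, the substitution $y\mapsto y+\varepsilon\nu Hy$ fixes every tree in $h,y$. We conclude that $f$ is unchanged, and that $T_F$ changes by $2\varepsilon\langle f(H)y,[\theta(H)y,y]\rangle$.

Let $F^+$ be the part of $F$ of even degree. Let $\bar f$ and $\bar\theta$ be the parts of $f$ and $\theta$ of positive even degree. Since $\operatorname{Alt}$ kills polynomials in a single variable, we have shown that every variation fixes $\bar f$ and changes $F^+$ by a multiple of some $\bar f\wedge\bar\theta$.

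Now let $\lambda$ be a functional on $M$, supported in weight $w$, that vanishes on the image of $\rho$. Then

$$W_\lambda(\Phi)=\lambda\big(F^+\otimes\bar f^{\,2}\big)$$

is unchanged by all variations. It is a polynomial in $a^{\pm1},b^{\pm1},c^{\pm1}$ and finitely many other coefficients of $\Phi$. By Step 1, for $N$ large, $(abc)^NW_\lambda$ defines a functional $V_\lambda$ on $\mathcal A$.

*Step 4.* Let $P\in Y$ and $\varphi,\psi\in E$ be homogeneous, of total degree $w$. Take

$$\Phi=\ell+\varepsilon_0T_P(x_1,x_2)+\varepsilon_1T_\varphi(x_1,x_2)+\varepsilon_2T_\psi(x_1,x_2).$$

When the $\varepsilon_j$ are zero we have $K=-a/b$, $\Psi_3=0$, $\bar f=0$ and $F=0$. So the terms of $f$ and $F$ linear in the $\varepsilon_j$ are found by substituting $x_1=ah-(a/b)y$ and $x_2=y$ in the three trees.

The tree $T_P$ contributes $a^{\deg P}P$ to $F$ and nothing to $f$. The tree $T_\varphi$ contributes $a^{\deg\varphi}\varphi$ to $f$. Its contribution to $F$ has the odd degree $\deg\varphi-1$, and does not enter $F^+$. The same holds for $T_\psi$. Taking the coefficient of $\varepsilon_0\varepsilon_1\varepsilon_2$ in $W_\lambda(\Phi)$ and extending linearly, we obtain

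$$V_\lambda\big(D(\mu)\exp\ell\big)=2(abc)^Na^w\lambda(\mu)\qquad\text{for all }\mu\in M_w .$$

If all $D_{\alpha\beta\gamma}(\mu)$ vanish, the left side is zero. Then $\lambda(\mu)=0$ for every $\lambda$, and $\mu$ lies in the image of $\rho$. ∎

**Lemma 2.4.** *The codimension of the image of $\rho$ in $M_{2n}$ is at least the coefficient of $q^n$ in*

$$\frac{q^8}{(1-q)(1-q^2)(1-q^3)(1-q^4)} .$$

*This coefficient is asymptotic to $n^3/144$.*

*Proof.* Let $q$ record half the weight. The alternating polynomials form a free module on the Vandermonde determinant over the symmetric polynomials, which have generators of degrees $2$ and $3$. So the Hilbert series of $Y$ and of $S^jE$ are

$$\frac{q^3}{(1-q)(1-q^3)}\qquad\text{and}\qquad\frac{q^j}{(1-q)\cdots(1-q^j)} .$$

Since $f\wedge f=0$, the map $\rho$ vanishes on the subspace $S^4E\subset E\otimes S^3E$ spanned by the elements $f\otimes f^3$. Hence the Hilbert series of the cokernel is, coefficient by coefficient, at least

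$$\frac{q^5-q^4}{(1-q)^2(1-q^2)(1-q^3)}+\frac{q^4}{(1-q)(1-q^2)(1-q^3)(1-q^4)} .$$

This simplifies to the stated series. ∎

### 2e. An example

With four colors the same phenomenon occurs in degree five. Put $Y_{ijk}=\langle x_i,[x_j,x_k]\rangle$ and

$$e=Y_{123}\,Y_{124}\,s_{34}.$$

Let $U$ be the union of $s_{13}$, of $Y_{124}$, and of an edge joining $*$ to $x_2$. It has a single leg $x_3$, so $R_3(U)=\pm Y_{123}Y_{124}$. Thus $\partial_{34}e=0$ in $\mathcal A$. The other derivatives of $e$ are clearly zero. By (2), every element of $I(4)$ vanishes on $e$.

Let $c_5$ be the coefficient of $z^5$ in the Conway polynomial. It has order $\le 5$. By the skein relation, its weight system is $1$ on a chord diagram if smoothing all five chords gives a single circle, and $0$ otherwise.

Each color occurs twice in $e$, so there is only one way to attach $e$ to four circles. Apply STU to $Y_{123}$ at the third circle and to $Y_{124}$ at the fourth. We obtain four chord diagrams. With the circles regarded as vertices, each is a theta graph whose trivalent vertices are the circles $3$ and $4$. The four terms correspond to the choices of cyclic order at these two vertices, and reversing one order changes the sign.

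Smoothing the chords gives the boundary of the resulting ribbon graph. Two choices give a pair of pants. The other two give a torus with one boundary circle; they differ by reversing both orders, so they have the same sign. Therefore $c_5(e)=\pm2$, and $c_5\notin I(4)$.

On the other hand, the Conway polynomial of an algebraically split link of $m$ components is divisible by $z^{2m-2}$ ([T], [Le]; see also [M-V]). Hence $c_5\in J(4)$.

## 3. The ideal of algebraically split links

We now prove Theorem 1, which we restate.

**Theorem 3.1.** *a) If $m\le2$ then $J(m)=I(m)$.*

*b) If $m\geq3$ then $J(m)$ is not a finitely generated ideal.*

*Proof.* a) For $m=1$ both ideals are zero. Let $m=2$ and $V\in J(2)$. The map $\partial_{12}:\mathcal B\to\mathcal B$ is onto, and its kernel is spanned by the diagrams without struts. By Lemma 1.2 we can write $V=V'\circ\partial_{12}$, with $V'$ in the graded dual of $\mathcal B$.

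Every marked diagram $U$ equals $\partial_{12}U'$, where $U'$ is a multiple of $Us_{12}$. By (2),

$$V'(R_i(U))=V'(\partial_{12}R_i(U'))=V(R_i(U'))=0 .$$

So $V'\in\mathcal V(2)$ and $V=l_{12}V'$.

b) First let $m=3$, and suppose that $J(3)$ is finitely generated. By Lemma 1.2 we may take the generators $V_1,\dots,V_s$ to be homogeneous. Choose $v_0$ such that each of them is supported on diagrams with at most $v_0$ vertices.

Let $M'_w\subset M_w$ be spanned by the elements $P\otimes\varphi\psi$ in which $P,\varphi,\psi$ are homogeneous of degree $>v_0$. The spaces $Y$ and $E$ have dimensions $O(j)$ and $O(1)$ in degree $j$, so $M'_w$ has codimension $O(w^2)$. By Proposition 2.2, so does $M'_w\cap M^0_w$. By Lemma 2.4, for a large even $w$ there is an element $\mu\in M'_w\cap M_w^0$ that is not in the image of $\rho$.

By Proposition 2.3 some $D_{\alpha\beta\gamma}(\mu)$ is non-zero. Let $e$ be such an element with $\alpha+\beta+\gamma$ minimal. Then $\partial_{ij}e=0$ for all $i<j$. Since $\mu\in M_w^0$ we have $\alpha+\beta\geq2$, so $k_1>v$ by (3). By Lemma 1.3 there is an invariant $V\in J(3)$ with $V(e)\neq0$.

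We claim that every multiple of every $V_j$ vanishes on $e$. For $V'\in\mathcal V(3)$ we have

$$(V_jV')(e)=(V_j\otimes V')(\Delta e),$$

and $\Delta$ distributes the components of a diagram between the two factors. Since $\mu\in M'_w$, every component occurring in $e$ is either a strut or has more than $v_0$ vertices. So the right side is zero unless $V_j$ is supported in $v=0$. In that case $V_j$ is a polynomial in the linking numbers without constant term, and Lemma 1.3(i) applies. This proves the claim, and contradicts $V(e)\neq0$.

Now let $m>3$. Adding $m-3$ split unknots to a three-component link defines a homomorphism $\mathcal V(m)\to\mathcal V(3)$. Forgetting the last $m-3$ components defines a section of it. Both maps preserve the ideals $J$. Hence a finite set of generators of $J(m)$ would map to a finite set of generators of $J(3)$, which is impossible. ∎

Let $\mathcal S(m)$ be the algebra of rational finite type invariants of $m$-component string links. Taking closures makes $\mathcal V(m)$ a subalgebra of $\mathcal S(m)$. The next corollary says that string link invariants cannot be averaged to link invariants in the way that polynomials are averaged over a reductive group.

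**Corollary 3.2.** *For $m\geq3$ there is no $\mathcal V(m)$-linear projection of $\mathcal S(m)$ onto $\mathcal V(m)$.*

*Proof.* The graded dual of $\mathcal B$ is a polynomial algebra, in which the annihilator of the diagrams without struts is generated by the $l_{ij}$. A presentation of $L$ as the closure of a string link lifts $Z(L)$ to a group-like element of the completion of $\mathcal B$, whose coefficients lie in $\mathcal S(m)$. So by Lemma 1.2 every $V\in J(m)$ can be written as $\sum l_{ij}V_{ij}$ with $V_{ij}\in\mathcal S(m)$. Applying a projection would give $J(m)=I(m)$. ∎

**Remark 3.3.** Bar-Natan also asks whether, for an arbitrary ideal, the invariants vanishing on its zero set form its radical. In this generality the answer is negative for an elementary reason: links supply only integral points. For example, $l_{12}-l_{13}$ vanishes on every link on which $l_{12}l_{13}-1$ does. It is not in the radical of $(l_{12}l_{13}-1)$, as one sees by evaluating on the group-like element $\exp(2s_{12}+\frac12s_{13})$.

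By Lemma 1.2, nothing of this kind is responsible for Theorem 1, since every element of $J(m)$ vanishes on the exponential of any series of connected diagrams without struts. We do not know whether every element of $J(m)$ has a power in $I(m)$.

**Remark 3.4.** Theorem 1 holds over every field of characteristic zero, by extension of scalars. Over a field of characteristic $p$ the answer is different. There an invariant $V$ that vanishes whenever all linking numbers are divisible by $p$ satisfies

$$V=V\cdot\Big(1-\prod_{i<j}\big(1-l_{ij}^{\,p-1}\big)\Big),$$

and so it lies in the ideal generated by the linking numbers.

## References

[A] E. Appleboim: *Finite type invariants of links with a fixed linking matrix*, arXiv:math/9906138.

[BN] D. Bar-Natan: *On the Vassiliev knot invariants*, Topology **34** (1995), 423–472.

[B-G-R-T] D. Bar-Natan, S. Garoufalidis, L. Rozansky and D. Thurston: *The Århus integral of rational homology 3-spheres II: Invariance and universality*, Selecta Math. **8** (2002), 341–371.

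[H] K. Habiro: *Claspers and finite type invariants of links*, Geom. Topol. **4** (2000), 1–83.

[H-M] N. Habegger and G. Masbaum: *The Kontsevich integral and Milnor's invariants*, Topology **39** (2000), 1253–1289.

[K] G. Kuperberg: *Odd Vassiliev invariants vanish at four loops*, arXiv:2608.11334.

[L-M] T. Q. T. Le and J. Murakami: *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. **102** (1996), 41–64.

[Le] J. Levine: *The Conway polynomial of an algebraically split link*, in *Knots '96 (Tokyo)*, World Scientific, 1997, 23–29.

[Li] X.-S. Lin: *Finite type link-homotopy invariants*, Enseign. Math. **47** (2001), 315–327.

[M-O] D. Moskovich and T. Ohtsuki: *Vanishing of 3-loop Jacobi diagrams of odd degree*, J. Combin. Theory Ser. A **114** (2007), 919–930.

[M-T] B. Mellor and D. Thurston: *On the existence of finite type link homotopy invariants*, J. Knot Theory Ramifications **10** (2001), 1025–1039.

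[M-V] G. Masbaum and A. Vaintrob: *Milnor numbers, spanning trees, and the Alexander–Conway polynomial*, Adv. Math. **180** (2003), 765–797.

[O1] T. Ohtsuki (ed.): *Problems on invariants of knots and 3-manifolds*, Geom. Topol. Monogr. **4** (2002), 377–572.

[O2] T. Ohtsuki: *Quantum Invariants*, World Scientific, 2002.

[T] L. Traldi: *Conway's potential function and its Taylor series*, Kobe J. Math. **5** (1988), 233–263.
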